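\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\title{Injective and exact square colorings of subcubic planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Hahn, Raspaud, and Wang conjectured in 2012 that every subcubic planar graph has an injective $5$-coloring. We prove this for all triangle-free graphs, using an unavoidable set of three reducible configurations. It follows that the exact square of every subcubic planar graph is $5$-colorable.
\bigskip

\noindent\emph{Mathematics Subject Classification}: Primary 05C15; Secondary 05C10.

\noindent\emph{Keywords}: injective coloring, exact square, subcubic, planar graph, reducible configuration.
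\end{abstract}

\section{Introduction}

A vertex coloring of a graph $G$ is \emph{injective} if any two vertices with a common neighbor have different colors. The least number of colors in such a coloring is denoted $\chi_i(G)$. This parameter was introduced by Hahn, Kratochv\'il, \v{S}ir\'a\v{n}, and Sotteau~\cite{HKSS}. For graphs of maximum degree at most $3$, called \emph{subcubic}, the following bound was conjectured in 2012.

\begin{conj}[Chen, Hahn, Raspaud, and Wang~\cite{CHRW}]\label{conj}
If $G$ is a subcubic planar graph, then $\chi_i(G)\le5$.
\end{conj}

We prove Conjecture~\ref{conj} for graphs without triangles. For graphs with triangles it remains open.

\begin{thm}\label{main}
If $G$ is a triangle-free subcubic planar graph, then $\chi_i(G)\le5$.
\end{thm}

The \emph{exact square} of $G$ is the graph on $V(G)$ in which two vertices are adjacent when their distance in $G$ is exactly $2$. Theorem~\ref{main} settles the exact square version of the conjecture, with no restriction on triangles.

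\begin{cor}\label{exact}
The exact square of every subcubic planar graph is $5$-colorable.
\end{cor}

\begin{proof}
Delete every edge that lies in a triangle and apply Theorem~\ref{main}. This properly colors the part of the exact square induced by the vertices in no triangle. Every other vertex has at most four vertices at distance $2$, so these vertices can be recolored greedily.
\end{proof}

In both statements the best previous bound was $6$, which comes from Brooks' Theorem~\cite{CHRW,F}. The bound $5$ was known for sparse graphs. Lu\v{z}ar, \v{S}krekovski, and Tancer~\cite{LST} proved Conjecture~\ref{conj} for girth at least $7$. Brimkov, Edmond, Lazar, Lidick\'y, Messerschmidt, and Walker~\cite{B} extended this to girth at least $6$, even for list coloring, by discharging and computer-checked reducibility. Cranston, Kim, and Yu~\cite{CKY} obtained the bound for subcubic graphs of maximum average degree less than $36/13$.

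The conjecture is also known for $K_4$-minor-free graphs~\cite{CHRW}. Foucaud, Hocquard, Mishra, Narayanan, Naserasr, Sopena, and Valicov~\cite{F} studied exact squares of subcubic planar graphs. They showed that four colors suffice in the bipartite case, and they proved Conjecture~\ref{conj} for fullerenes with the help of a computer.

Our proof needs no computer. In Sections~\ref{sec:red} and~\ref{sec:spindle} we show that three configurations cannot occur in a minimal counterexample. The main tool is to color the two sides of a separating subgraph independently and then permute the colors on one side. In Section~\ref{sec:unav} we show that one of the configurations must occur, by exchanging vertices of a largest induced bipartite subgraph until its complement is $3$-colorable. Exchanges along odd cycles go back to Catlin~\cite{Catlin} and Kostochka (see~\cite{Rabern}). We control the complement by combining the bounds on $4$-critical graphs from~\cite{KR,KY}, as Kierstead and Rabern did in~\cite{KR}. Open questions appear in Section~\ref{sec:future}.

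All graphs are finite and simple. A \emph{$k$-vertex} is a vertex of degree $k$, and $\theta(i,j,k)$ consists of two vertices joined by internally disjoint paths of lengths $i$, $j$, and $k$. For a set $S$ we abbreviate $S\cup\{x\}$ and $S\setminus\{x\}$ to $S+x$ and $S-x$. Standard facts can be found in~\cite{West}.

\section{Minimal counterexamples and reducible configurations}\label{sec:red}

A \emph{line system} on a graph $H$ is a family of cliques of size at most $3$, called \emph{lines}, such that every edge is in a line and every vertex is in at most three lines. A vertex of degree $6$ is \emph{full}; its three lines partition its neighbors into pairs.

The \emph{Moser spindle} consists of triangles $a_1a_2u$ and $b_1b_2s$, the edge $us$, and a \emph{center} $v$ adjacent to $a_1,a_2,b_1,b_2$. We call $(a_1,a_2;u)$ and $(b_1,b_2;s)$ its \emph{wings}. Our configurations are the following.
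\begin{enumerate}[(C1)]
\item A copy of $K_4$.
\item A full vertex $t$ with distinct lines $\{t,x,w\}$ and $\{t,y,r\}$, where $wy$ and $xr$ are edges.
\item An induced Moser spindle whose seven vertices are all full.
\end{enumerate}

In this section and the next, $G$ is a plane counterexample to Theorem~\ref{main} with the fewest vertices and, subject to that, the fewest edges. A \emph{coloring} of a subgraph of $G$ means an injective $5$-coloring. Two vertices \emph{see} each other if they have a common neighbor in $G$.

Form the graph joining the vertices that see each other, and repeatedly delete vertices of degree at most $4$. The resulting graph $H$ has no proper $5$-coloring, and the sets $N_G(z)\cap V(H)$ form a line system on it. All vertices of $H$ are $3$-vertices of $G$. A full vertex of $H$ lies on no $4$-cycle of $G$, and every vertex within distance $2$ of it in $G$ is a $3$-vertex.

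When two parts of $G$ are colored separately, we may identify their colors by any of $120$ bijections. We view a bijection as a \emph{placement} of five nonattacking rooks on a $5\times5$ board. By Hall's Theorem, an $n\times n$ board has a placement avoiding a given set of cells unless that set contains an $i\times j$ subboard with $i+j=n+1$.

\begin{lem}\label{cuts}
\begin{enumerate}[(a)]
\item $G$ is $2$-edge-connected.
\item A neighbor of a $2$-vertex is a $3$-vertex that has no other neighbor of degree $2$ and lies on no $4$-cycle.
\item Every $2$-edge-cut consists of the edges at a $2$-vertex.
\end{enumerate}
\end{lem}

\begin{proof}
Clearly $G$ is connected. If it has a cut edge, color the two sides separately. At most four cells are forbidden, so the colorings combine. If (b) fails for a $2$-vertex $v$ and its neighbor $u$, then each of them sees at most four vertices. We then color $G-uv$ and recolor $u$ and $v$.

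Suppose that $\{x_1y_1,x_2y_2\}$ is a cut whose sides $X\ni x_1,x_2$ and $Y\ni y_1,y_2$ have at least two vertices each. By (a), the four ends are distinct. Given a coloring $c$ of $G[X]$, let $A_i$ be the set of colors on the neighbors of $x_i$ in $X$. Call $c$ \emph{bad} if $c(x_1)=c(x_2)\in A_1\cup A_2$ or $A_1=A_2=\{c(x_1),c(x_2)\}$.

We claim that some coloring is not bad. If $x_1$ and $x_2$ have distance at least $3$ in $G[X]$, color $G[X]+x_1x_2$. If they have a common neighbor $w$, then $c(x_1)\ne c(x_2)$. In a bad coloring their other neighbors have equal colors, so $w$ sees at most three colors, and changing the color of $w$ suffices. If they are adjacent, each sees at most three vertices in $G[X]$. Recolor $x_1$ so that it differs from its other neighbor in $X$, and then recolor $x_2$ so that it differs from $x_1$.

Color both sides in this way, and define $B_i$ for $y_i$ analogously. The forbidden cells are $\{c(y_i)\}\times A_i$ and $B_i\times\{c(x_i)\}$, at most eight in all. If they fill a row, then $c(y_1)=c(y_2)\in B_1\cup B_2$. If they fill a $2\times4$ subboard, then $B_1=B_2$ contains $c(y_1)$ and $c(y_2)$. In both cases the coloring of $G[Y]$ is bad. The transposed cases are symmetric, so the colorings combine.
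\end{proof}

Let $F$ be a $2$-connected subgraph of $G$. A vertex $x$ of $F$ is on at most one edge outside $F$, and we denote the other end of that edge by $x^*$. The face of $F$ containing this edge \emph{receives} $x$. Lemma~\ref{cuts} gives the following fact, which we use throughout.
\begin{quote}
$(*)$ No face of $F$ receives exactly one vertex. If a face receives exactly two, then they are joined in that face by an edge or by a path of length $2$ through a $2$-vertex. In particular their distance in $F$ is at least $3$.
\end{quote}

\begin{lem}\label{differ}
Let $J$ be the subgraph induced by the vertices inside a face of $F$, and let $p,q\in V(J)$ be distinct vertices with neighbors in $F$. Then some coloring of $J$ gives $p$ and $q$ different colors.
\end{lem}

\begin{proof}
If $pq\notin E(J)$, add a common neighbor of $p$ and $q$ and use minimality. Otherwise $p$ sees at most three vertices in $J$ and can be recolored.
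\end{proof}

\begin{lem}\label{hex}
If each side of a $6$-cycle receives three vertices, then those three vertices are consecutive on the cycle.
\end{lem}

\begin{proof}
Let $h_1\cdots h_6$ be a counterexample, and write $o_i=h_i^*$. The cycle has no chord, since $G$ has no cut edge. Suppose that exactly two of the three vertices $o_i$ on one side coincide, in a vertex $o$. By Lemma~\ref{cuts}, the third is a $2$-vertex adjacent to $o$. The three faces at $o$ then have total length $14$, contrary to Lemma~\ref{cuts}(b).

If all three coincide, delete this vertex $o$ and the cycle, and color the rest of $G$. Each $h_i$ has three available colors, so we can color the triples $h_1h_3h_5$ and $h_2h_4h_6$, and then $o$. Hence the $o_i$ are distinct.

We color the two sides of the cycle separately. Let $O_i$ be a $2$-set containing the colors of the neighbors of $o_i$ other than $h_i$. The vertex $h_i$ must avoid $F_i=O_i\cup\{c(o_{i-1}),c(o_{i+1})\}$. A triple \emph{fails} to be colorable only if two of its sets $F_i$ are equal of size $4$, or three colors lie in all three sets. Up to symmetry there are two cases.

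\medskip\noindent\emph{The inside receives $h_1,h_3,h_5$.}
If $o_1,o_3,o_5$ are pairwise nonadjacent, we add a common neighbor to give them distinct colors. Otherwise, say $o_1o_3$ is an edge. Recoloring as in Lemma~\ref{cuts}, we arrange that $c(o_1)\ne c(o_3)$ and $c(o_1)\in O_3\setminus O_1$. Treat the outside likewise, and choose a uniformly random placement. Let $x,y,z$ be the colors of $o_6,o_2,o_4$, so that
\[
F_1=O_1+x+y,\qquad F_3=O_3+y+z,\qquad F_5=O_5+z+x.
\]

Suppose that $x,y,z$ are distinct. Equality of two of these sets with size $4$ prescribes two of $x,y,z$, so such equalities have total probability at most $3/20$. A common color lies in $I=O_1\cap O_3\cap O_5$, or arises from $x\in O_3$, $y\in O_5$, or $z\in O_1$. Thus three common colors occur with probability at most $8/60$, $3/20$, or $0$ when $|I|$ is $0$, $1$, or $2$. The triple fails with probability at most $3/10$.

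Suppose instead that $x=y\ne z$. Failure requires either $O_3=O_5$ with $x,z\notin O_3$, or $O_1\subseteq(O_3\cap O_5)+z$ with $x\notin O_1$. This has probability at most $3/5$ if $O_1=O_3=O_5$, and at most $3/10+3/20=9/20$ otherwise.

On a side whose three colors are not distinct, the three sets $O_i$ are not all equal. Hence the failure probabilities of the two triples sum to at most $9/10$, and $G$ is colorable.

\medskip\noindent\emph{The inside receives $h_1,h_2,h_4$.}
By Lemma~\ref{differ}, we may assume that $a=c(o_2)$ and $b=c(o_4)$ differ. Let $g=c(o_6)$ and $O=O_3$. Choose a $3$-set $S\supseteq O_1+a$ of inside colors and a $3$-set $T\supseteq O_5+g$ of outside colors. We may take
\[
F_1=S+g,\qquad F_3=O+a+b,\qquad F_5=T+b.
\]
If $O\ne T-g$, choose $e\in O-g$ with $(O\cap T)-g\subseteq\{e\}$, and forbid the two cells $\{a\}\times(T-g)$. If $O=T-g$, choose any $e\in O$ and forbid $(a,g)$ and $(a,e)$. In both cases also forbid $(d,e)$ if $S=\{a,b,d\}$, and $(b,g)$ if $b\notin S$. This last cell prevents $F_1$ and $F_3$ from being equal of size $4$.

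Consider a placement avoiding the three cells. If $a\notin T$, give $h_5$ the color $a$ and then color $h_1$ and $h_3$. If $a=g$, then $O\ne T-g$, so failure requires $S\subseteq F_3\cap F_5$. This gives $S\setminus\{a,b\}=\{e\}$, which is forbidden. If $a\in T-g$, then $O=T-g=\{a,e\}$, and failure requires $b\notin O$ and $O+b\subseteq S+g$. Then $b\in S$ and $d=e$, which is again forbidden.

So three cells, at most two in any row or column, protect the triple $h_1h_3h_5$. By the symmetry $i\mapsto7-i$, three more such cells protect $h_2h_4h_6$. Some placement avoids all six.
\end{proof}

\begin{lem}\label{theta}
\begin{enumerate}[(a)]
\item $G$ contains no $\theta(2,3,3)$ consisting of $3$-vertices of $G$.
\item If $G$ contains a $\theta(2,4,4)$ whose short path has a $3$-vertex $m$ of $G$ as its midpoint, then neither $m$ nor the midpoint of one of the long paths is full.
\end{enumerate}
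\end{lem}

\begin{proof}
(a) A $5$-face receives the midpoint of the short path. By $(*)$, it also receives both inner vertices of a long path. The two remaining inner vertices are adjacent and violate $(*)$.

(b) Consider the $6$-cycle bounding the face that receives $m$. Its other side receives both neighbors of $m$ on the cycle, and hence a third vertex by $(*)$. By Lemma~\ref{hex} and $(*)$, the face receives only $m$ and the opposite vertex. These two lie on a $4$-cycle or are adjacent to a $2$-vertex.
\end{proof}

\begin{lem}\label{C12}
$H$ contains neither (C1) nor (C2).
\end{lem}

\begin{proof}
Since $G$ is triangle-free, (C2) gives a $\theta(2,4,4)$ whose short path has midpoint $t$. This contradicts Lemma~\ref{theta}(b).

Suppose that $\{a,b,c,y\}$ is a clique of $H$. If no three of these vertices have a common neighbor, then $G$ contains $K_4$ with each edge subdivided once. By $(*)$, each face of this subgraph receives zero or three vertices, so at most one face receives any. Thus at least three subdividing vertices are $2$-vertices. Two of them have a common neighbor, contrary to Lemma~\ref{cuts}(b).

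So let $N_G(x)=\{a,b,c\}$, and let $a',b',c'$ be common neighbors of $y$ with $a,b,c$, respectively. They are not all equal. If $a'=b'$, we have a $\theta(2,2,4)$. Its $4$-face receives nothing, and one of its $6$-faces receives exactly two vertices, say $a$ and $c'$. These are adjacent by Lemma~\ref{cuts}(b). Then $a$ sees only three vertices, although $a\in V(H)$.

Hence we have a $\theta(3,3,3)$. Suppose that one of $a',b',c'$, say $c'$, is a $2$-vertex. It is the only one, so one face receives three vertices and another receives two opposite vertices. The latter face is incident with $c$, since otherwise all three faces would receive a vertex. It therefore receives $c$. Then $c$ lies on a $4$-cycle or has two neighbors of degree $2$, contrary to Lemma~\ref{cuts}(b).

Thus six vertices are received. By $(*)$ and Lemma~\ref{hex}, each face receives two, so all remaining vertices of $G$ are $2$-vertices. Use one color on each of $\{a,a'\}$, $\{b,b'\}$, $\{c,c'\}$, and $\{x,y\}$, and color the $2$-vertices greedily.
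\end{proof}

\section{The Moser spindle}\label{sec:spindle}

We begin with a lemma on lists and a lemma on placements. Lists are sets of colors from $\{1,\dots,5\}$, and $\overline L(x)$ is the complement of the list $L(x)$. A wing $(a_1,a_2;u)$ is \emph{open} if $L(a_1)$, $L(a_2)$, $L(u)$ are distinct and
\[
|\overline L(a_1)\cap\overline L(a_2)\cap\overline L(u)|\le1.
\]

\begin{lem}\label{lists}
Suppose that a Moser spindle has lists of size $2$ at $a_1,a_2,b_1,b_2$, of size at least $2$ at $u,s$, and of size at least $3$ at $v$. If $(a_1,a_2;u)$ is open and $L(b_1)\ne L(b_2)$, then the spindle has a proper coloring from these lists.
\end{lem}

\begin{proof}
Colors on $v$ and $u$ extend to $a_1,a_2$ unless they form one of the pairs $L(a_1)$, $L(a_2)$, or $L(a_1)\mathbin{\triangle}L(a_2)$. These \emph{blocking} pairs form a triangle or two disjoint edges on the set of colors. The same holds for the other wing.

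By openness, $L(u)$ contains a nonblocking pair, say $\{1,2\}$. Shrink $L(u)$ to this pair and $L(s)$ to any pair. Every color of $v$ leaves a color for $u$. The colors $1$, $2$, and at least one other leave both, so some $\gamma\in L(v)$ leaves both. We are done unless $\gamma$ leaves no color for $s$, in which case the blocking pairs of the second wing form the triangle on $L(s)+\gamma$.

Now give $v$ another color $\delta$. If $\delta\notin L(s)$, then two colors remain for $s$. Otherwise give $s$ the color $\delta$; a color other than $\delta$ remains for $u$.
\end{proof}

\begin{lem}\label{board}
Let $T,T',E,E'$ be $2\times2$ subboards of the $5\times5$ board. Let $\rho$ be a cell in no row or column of $T$, and $\rho'$ a cell in no row or column of $T'$. Then some placement meets $T$ and $T'$, avoids $\rho$ and $\rho'$, and has at most one rook in each of $E$ and $E'$.
\end{lem}

\begin{proof}
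Up to transposition there are three cases.

\medskip\noindent\emph{$T$ and $T'$ share no row or column.}
There are $36+24-4=56$ placements that miss $T$ or use $\rho$, and likewise for $T'$ and $\rho'$. Exactly $20$ miss both $T$ and $T'$. Each of $E,E'$ excludes $12$. In total at most $56+56-20+24<120$ placements are excluded.

\medskip\noindent\emph{$T$ and $T'$ share a cell $(i,j)$.}
Each of $\rho,\rho',E,E'$ excludes at most $6$ of the $24$ placements using $(i,j)$, and $E$ or $E'$ does so only if it contains $(i,j)$. If all $24$ are excluded, then the four excluded sets are disjoint. After transposing if necessary, $\rho$ and $\rho'$ then lie in one row $r$, and $E=\{i,r\}\times\{j,e\}$ and $E'=\{i,r\}\times\{j,e'\}$, where $\rho,\rho',(r,e),(r,e')$ are distinct. Let $t$ be the other row of $T$ and $k$ the other column of $T'$. We may assume $e\ne k$. Any placement using $(t,j)$, $(i,k)$, and $(r,e)$ works.

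\medskip\noindent\emph{$T=\{i,t\}\times\{1,2\}$ and $T'=\{i,t'\}\times\{3,4\}$, possibly with $t=t'$.}
For $j\in\{1,2\}$ and $k\in\{3,4\}$, consider the \emph{starts} $\{(t,j),(i,k)\}$ and $\{(i,j),(t',k)\}$. They form two families of four. A start is \emph{legal} if it avoids $\rho$ and $\rho'$. At most two starts in each family are illegal, specified by a value of $j$ in the first family and by a value of $k$ in the second.

A start is \emph{safe} for $E$ if no completion has two rooks in $E$, and \emph{fatal} if it lies in $E$. Otherwise $E$ excludes exactly the completions using one cell of the remaining $3\times3$ board. Call $E$ \emph{split} if it has a column in each of $\{1,2\}$ and $\{3,4\}$. If $E$ is split, at most one start in each family is unsafe. If it is not split, then at most four starts are unsafe, none is fatal, and safety is independent of $j$ or independent of $k$. The same applies to $E'$.

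Suppose first that $\rho$ and $\rho'$ are equal or share no row or column. It suffices to find a legal start that is safe for $E$ and not fatal for $E'$, since the remaining forbidden cells, at most three, cannot then fill a row or column. If neither $E$ nor $E'$ is split, such a start exists, because four illegal starts form a set that depends on both $j$ and $k$. Otherwise we may assume that $E$ is split, so it has six safe starts. If $t\ne t'$, at most four starts are illegal and at most one is fatal for $E'$. If $t=t'$, none is illegal and at most two are fatal.

Now let $\rho\ne\rho'$ share a row or column. Then all starts are legal. Suppose that none can be completed. No start is safe for both $E$ and $E'$, so neither is split, and their unsafe starts form complementary sets of size four. For every start, the cells $\rho,\rho'$ and one further forbidden cell must fill a row or column of the $3\times3$ board. So these cells lie in column $5$. Hence $E$ uses column $5$ and contains a rook of each of its unsafe starts, two from each family. By symmetry $E=\{i,t\}\times\{1,5\}$. But then every start of the first family is safe for $E$, a contradiction.
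\end{proof}

\begin{lem}\label{C3}
$H$ does not contain (C3).
\end{lem}

\begin{proof}
Let $K$ be a copy of (C3), labeled as before. The ends of each edge of $K$ have a unique common neighbor in $G$, which we call a \emph{link}.

\medskip\noindent\emph{The subgraph $\Sigma$.}
The triangles $va_1a_2$ and $ua_1a_2$ are not both lines, since $a_1$ is full. One of them is a line by Lemma~\ref{theta}(b). The same holds for the other wing. Since $v$ lies on only three lines, we may assume that $\{v,a_1,a_2\}=N_G(\ell)$. Let $m_i$ be the link of $a_iu$, and let $w$ be the link of $us$. Naming the other three links $\ell',n_1,n_2$, we obtain closed walks $Z_1,Z_2$ in $G$ of one of two types:
\[
\text{I:}\quad Z_i=v\,\ell\,a_i\,m_i\,u\,w\,s\,n_i\,b_i\,\ell',
\qquad\qquad
\text{II:}\quad Z_i=v\,\ell\,a_i\,m_i\,u\,w\,s\,\ell'\,b_i\,n_i.
\]

The seven links are distinct, and we claim that none is in $K$. As $G$ is triangle-free, a link can equal only a vertex of $K$ whose position in these walks differs from its own by five. Lemma~\ref{theta}(a) gives $w\ne v$. If $\ell=s$, or if $u$ is a link, then comparing neighborhoods gives $w=v$. In type II, $\ell'=a_i$ gives $\ell=s$.

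A vertex that is both a link and in $K$ has two neighbors of each kind, so it has a neighbor that is both. Thus only type II is now excluded, and in type I we may assume $a_1=n_1$ and $b_1=m_1$. If also $a_2=n_2$, then $a_1$ is on a $4$-cycle. Otherwise $G$ contains a subdivision of $K_{3,3}$ with parts $\{a_1,u,\ell'\}$ and $\{m_1,\ell,s\}$. This proves the claim.

Hence $\Sigma=Z_1\cup Z_2$ has $14$ vertices. After relabeling, its faces are two hexagons, an \emph{inside} face bounded by $Z_1$, and an \emph{outside} face bounded by $Z_2$. The hexagonal faces receive nothing, by $(*)$, fullness, and Lemma~\ref{hex}. So the face bounded by $Z_i$ receives the \emph{middle} vertices $a_i,m_i,b_i,n_i$. We call $a_i,m_i$ \emph{partners}, and likewise $b_i,n_i$. The two other received vertices, $w,v$ in type I and $w,s$ in type II, may go to either face. By fullness, no $x^*$ with $x\in V(\Sigma)$ is a $2$-vertex.

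The links see each other in a second Moser spindle $K'$. It has the wing $(n_1,n_2;\ell')$. Its center and other wing are $w$ and $(m_1,m_2;\ell)$ in type I, and $\ell$ and $(m_1,m_2;w)$ in type II. Any other pair in $\Sigma$ that sees each other does so through a chord or a common neighbor outside $\Sigma$.

\medskip\noindent\emph{Chords and common neighbors.}
No chord of $Z_i$ joins a link to a vertex of $K$, since $K$ is induced in $H$. So a chord cuts off a $5$-cycle. In type II, each of the possible chords $a_is$, $a_ib_i$, $m_in_i$, $wn_i$ violates $(*)$. In type I the possible chords are $a_ib_i$ and $m_in_i$, and fullness forbids having both. By $(*)$, a face containing $a_ib_i$ receives $w$ but not $v$, and a face containing $m_in_i$ receives $v$ but not $w$.

Call two vertices of $Z_i$ \emph{tied} if they have a common neighbor $z\notin V(\Sigma)$. Tied vertices have distance at least $3$ on $Z_i$ and are not both in $K$. If $z$ had three neighbors on $Z_i$, they would divide it into arcs of lengths $3,3,4$. By $(*)$, none of the three resulting faces could receive a vertex, although there are four middle vertices on $Z_i$. So $z$ has exactly two neighbors there.

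If $Z_i$ has no chord, then tied vertices are consecutive among the vertices received by its face. Indeed, otherwise the path through $z$ creates two faces that both receive vertices of $\Sigma$ and together receive at most five vertices, contrary to $(*)$. If $Z_i$ has a chord, the only candidate pair is $\{m_i,n_i\}$, and the face then receiving $w$ violates $(*)$. So ties occur only in faces without chords, and the possible tied pairs are
\[
\text{I:}\quad\{m_i,n_i\};\qquad\qquad
\text{II:}\quad\{n_i,a_i\},\ \{m_i,b_i\},\ \{m_i,s\},\ \{w,b_i\}.
\]

\medskip\noindent\emph{Lists in a face without a chord.}
We color the inside and outside parts of $G-V(\Sigma)$ separately. In a face without a chord, each middle vertex sees at most three colored vertices, all in that face. We give it a list of two available colors.

We can make the lists of tied middle vertices $x,y$ disjoint. Let $z$ be their common neighbor, $z'$ the third neighbor of $z$, and $\hat x,\hat y$ their partners. The only colored vertices seen by $x$ are $z'$ and $\hat x^*$, and similarly for $y$. If $\hat x^*\ne\hat y^*$, give these two vertices different colors by Lemma~\ref{differ}. If $\hat x^*=\hat y^*$, then $(*)$ and fullness show that this vertex is $z'$. Either way, $x$ and $y$ have at least three available colors each and four in total, which suffices. Lemma~\ref{differ} is used at most once in the face.

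\medskip\noindent\emph{Case 1: $\Sigma$ has no chord.}
The centers of $K$ and $K'$ have at least three available colors, and the other vertices have at least two. We seek a placement for which $(a_1,a_2;u)$ and $(n_1,n_2;\ell')$ are open, $L(b_1)\ne L(b_2)$, and $L(m_1)\ne L(m_2)$.

Let $p_1,p_2,q$ be the colors of $m_1^*,m_2^*,w^*$, and let $N_i=\overline L(a_i)$. Then $p_i\in N_i$ and $\overline L(u)=\{p_1,p_2,q\}$. Transposing the board if necessary, assume that $q$ is an inside color. Call $K$ \emph{exceptional} if $N_1=\{p_1,q,r\}$ for some color $r$. In that case the wing is open whenever the placement meets $\{p_1,q\}\times L(a_2)$ and avoids $(r,p_2)$. A random placement fails to do this with probability at most $3/10+1/5$.

If $K$ is not exceptional, then a wing that is not open satisfies one of the following:
\begin{itemize}
\item $p_1\in N_2-p_2$ and $p_2\in N_1$, which has probability $1/5$;
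\item $N_1=N_2$ and $p_1=p_2$, which has probability $1/30$;
\item $\overline L(u)=N_2$ and $p_2\notin N_1$, which has probability at most $1/30$.
\end{itemize}
The event $L(b_1)=L(b_2)$ means that $L(b_1)\times L(b_2)$ contains two rooks, and it has probability $1/10$. Thus the requirements on $K$ fail with probability at most $18/30$, and at most $11/30$ if $K$ is not exceptional.

The same analysis applies to $K'$, since the colored vertices seen by $\ell'$ are $b_1^*$, $b_2^*$, and one of $v^*,s^*$. So the desired placement exists unless both spindles are exceptional, and then it exists by Lemma~\ref{board}.

Color $K$ and then $K'$ by Lemma~\ref{lists}. Two kinds of ties still need attention. If $w$ and $b_i$ are tied, then $w$ has three available colors and keeps two after $K$ is colored. If $m_i$ and $s$ are tied, then both have three available colors. At most one color on $s$ would leave $m_i$ with exactly $L(m_{3-i})$, and we delete that color from $L(s)$ before coloring $K$. This colors $G$.

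\medskip\noindent\emph{Case 2: $\Sigma$ has a chord.}
Then $\Sigma$ has type I. Shifting the walks $Z_i$ by five positions exchanges $K$ and $K'$, and we make no further use of fullness. We may therefore assume that $a_1b_1$ is a chord, that the inside receives $w$, and that the outside receives $v$. Now $a_1$ also sees $\ell',n_1$, and $b_1$ also sees $\ell,m_1$. The only other possible tie or chord is between $m_2$ and $n_2$.

Let $p,p',q$ be the colors of $m_1^*,n_1^*,w^*$, with $p\ne q$ by Lemma~\ref{differ}. If $m_2n_2$ is not a chord, choose lists for the outside middle vertices as above, and let $p_2$ be the color of $m_2^*$. If it is a chord, then $n_2$ also sees $a_2,u$, and $m_2$ also sees $b_2,s$. In that case $m_2,n_2$ have four available colors and $a_2,b_2$ have three. We choose lists of size two with $L(a_2)\cap L(n_2)=L(b_2)\cap L(m_2)=\emptyset$.

Give lists of three available colors to $m_1,n_1,\ell,\ell'$. The first two lists consist of inside colors and the last two of outside colors. Choose a placement with $p\in L(a_2)$ and $L(n_1)\ne L(\ell')$, and with $q=p_2$ if $m_2n_2$ is not a chord. This is possible: fixing the images of $p$ and $q$ forces $L(n_1)=L(\ell')$ only if those images form $\overline L(\ell')$, and there are two choices for the image of $p$.

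Shrink $L(n_1)$ to a pair other than $L(n_2)$, disjoint from $L(n_2)$ if possible. Then $(n_1,n_2;\ell')$ is open. Delete a color $\gamma\in\overline L(b_2)-p'$ from $L(\ell)$ and $L(m_1)$. There are at least two choices for $\gamma$, so we can ensure that $L(m_1)$ still contains a pair other than $L(m_2)$. Color $K'$ by Lemma~\ref{lists}.

The color $\gamma$ is still available for $b_1$, so we can take $L(b_1)\ne L(b_2)$. Let $\overline L(a_1)$ be a $3$-set containing $p$, $c(\ell')$, and $c(n_1)$. If $m_2n_2$ is not a chord, then $\overline L(u)=\{p,q\}$. If it is, then $\overline L(u)=\{p,q,c(n_2)\}$, and we choose $\overline L(a_1)$ to avoid $c(n_2)$. In both cases $p\in L(a_2)$ implies that $(a_1,a_2;u)$ is open. Lemma~\ref{lists} colors $K$, and hence $G$.
\end{proof}

\section{Unavoidability}\label{sec:unav}

This section does not use planarity.

\begin{thm}\label{unav}
Let $H$ be a graph with a line system. If $H$ contains none of (C1), (C2), and (C3), then $\chi(H)\le5$.
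\end{thm}

We use several known facts about a $4$-critical graph $K$. It is $2$-connected and $3$-edge-connected~\cite{West}. Every block of the subgraph induced by its $3$-vertices is a complete graph or an odd cycle~\cite{Gallai}. Finally, for every independent set $A\subseteq V(K)$,
\begin{equation}\label{crit}
3|E(K)|\ge5|V(K)|-2
\qquad\text{and}\qquad
\sum_{x\in A}d_K(x)\le2|E(K)|-2|V(K)|-1.
\end{equation}
The first inequality is due to Kostochka and Yancey~\cite{KY}. The second is the case $f\equiv3$ of the Main Lemma of Kierstead and Rabern~\cite{KR}.

Fix $H$ as in Theorem~\ref{unav}. Call $P\subseteq V(H)$ \emph{optimal} if $H[P]$ is bipartite, $|P|$ is as large as possible, and subject to this $H[P]$ has the fewest edges. Every vertex outside $P$ has at least two neighbors in $P$. It is \emph{tight} if it has exactly two.

\begin{lem}\label{tight}
If $w$ is tight for an optimal set $P$, then the component of $H[P+w]$ containing $w$ is an odd cycle, and $P+w-t$ is optimal for every vertex $t$ of this cycle.
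\end{lem}

\begin{proof}
The two neighbors of $w$ in $P$ lie in one component of $H[P]$, by maximality. If $x$ is one of them, then $H[P+w-x]$ is bipartite. Comparing numbers of edges shows that $x$ has exactly one neighbor in $P$. Thus $P+w-x$ is optimal and $x$ is tight for it. Repeating this argument reaches every vertex of the component and shows that it has degree $2$. The cycle is odd by maximality.
\end{proof}

We call this cycle the \emph{cycle of $w$}. Fix an optimal set $P_0$. A \emph{run} is a sequence of steps $P_i=P_{i-1}+m_i-t_i$, for $1\le i\le k$. Here $m_i\notin P_0$ is tight for $P_{i-1}$, its cycle is $C_i$, and $t_i$ is one of two \emph{options} on $C_i$. Two kinds of steps are allowed.
\begin{enumerate}[(S1)]
\item The path $C_i-m_i$ is a component of $H[P_0]$. The options are the ends of the edge of $C_i$ opposite $m_i$.
\item For an earlier step $j$ of kind (S1) with $|C_j|\ge5$, we have $C_i-m_i=C_j-t_j$, and $m_i$ is adjacent to $t_j$. The options are the two neighbors of $m_i$ on $C_i$. We say that step $i$ \emph{follows} step $j$.
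\end{enumerate}
All options lie in $P_0$, so runs have bounded length. Both neighbors of $m_i$ in $P_{i-1}$ lie in $P_0$, so the vertices $m_i$ are pairwise nonadjacent. Each step alters a single component, which lets us identify the components of $H[P_i]$ with those of $H[P_0]$.

A step is \emph{current} if no step follows it. A \emph{child} of $t_i$ is a neighbor $m_h$ that was added to another component; necessarily $h>i$. The neighbors of $t_i$ in $P_k$ outside its own component are exactly its children.

\begin{lem}\label{children}
Let step $i$ be current in a run of length $k$.
\begin{enumerate}[(a)]
\item Suppose that $|C_i|\ge5$, and that $w\notin P_0$ is tight for $P_k$, has cycle $C_i-t_i+w$, and is adjacent to $t_i$. Then $t_i$ has a child, and $w$ is adjacent to some $t_h$ with $h>i$. Moreover, some line contains $t_i$, $w$, and a neighbor of $t_i$ on $C_i$.
\item The children of $t_i$ lie in different components of $H[P_k]$.
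\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $x,y$ be the ends of the path $C_i-t_i$. The vertices $t_i$ and $w$ cannot both be tight for an optimal set having this path as a component. If they were, exchanging $x$ for $t_i$ would leave $w$ tight with adjacent neighbors $t_i,y$, while $y$ has another neighbor on the path. This contradicts Lemma~\ref{tight}. So $t_i$ is not tight for $P_k$, and $w$ is not tight for $P_i$. This gives the first two claims.

The vertices $x$, $y$, and a child of $t_i$ are pairwise nonadjacent, so they occupy all three lines of $t_i$. The last claim follows because $w$ is not adjacent to the child.

(b) Otherwise $t_i$ has children $m_j$ and $m_g$, where step $g$ follows step $j$. By (a), $m_g$ is adjacent to some $t_h$ with $i<j<h<g$. The two neighbors of $m_g$ on $C_g$ are nonadjacent, and they lie in a component of $H[P_0]$ containing neither $t_i$ nor $t_h$. Hence $t_i$ and $t_h$ both lie on the third line of $m_g$, and they are adjacent. So step $h$ follows step $i$, a contradiction.
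\end{proof}

Now take a longest run, and let $P$ be its last set. If step $i$ follows step $j$, then $t_j$ has at least three neighbors in $P$: the vertex $m_i$, one option of step $i$, and a child. Let $X_1$ be the set of such vertices $t_j$ with at most two neighbors outside $P$. Let $X_2$ be the set of nontight vertices $t_i$ for which step $i$ follows a step $j$ with $t_j\in X_1$. Put
\[
X=X_1\cup X_2,\qquad R=H-(P\cup X).
\]
A proper $3$-coloring of $R$ extends greedily to $X_2$ and then to $X_1$. So it suffices to make $R$ $3$-colorable.

A current step $i$ is \emph{active} if $t_i$ is tight and step $i$ does not follow a step $j$ with $t_j\in X_1$. The vertices $t_i$ of the active steps are \emph{selected}. They are pairwise nonadjacent and have degree at most $4$ in $R$.

\begin{lem}\label{low}
An unselected vertex of $R$ has degree at most $3$ in $R$, and it is full if equality holds.
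\end{lem}

\begin{proof}
It suffices to show that an unselected tight vertex $w$ has a neighbor in $X$. If $w\in P_0$, then $w=t_i$ for a current step that is not active, and $w$ has a neighbor in $X_1$.

Let $w\notin P_0$. The run cannot be extended by (S1), so the cycle of $w$ is $C_i-t_i+w$ for a current step $i$. Let $x$ be an end of $C_i-t_i$. If $w$ and $t_i$ were nonadjacent, then $H[P-x+t_i+w]$ would be bipartite by Lemma~\ref{children}(b), contrary to optimality. So they are adjacent, and $|C_i|\ge5$ because $H$ has no $K_4$.

The run cannot be extended by (S2), so step $i$ follows some step $j$. Both $w$ and $t_j$ are adjacent to the ends of the edge $m_it_i$, so they are nonadjacent. If $t_j$ had only one child, then $H[P-m_i+w+t_j]$ would be bipartite. Thus $t_j$ has at least four neighbors in $P$, and $t_j\in X_1$. By Lemma~\ref{children}(a), $t_i$ is not tight, so $t_i\in X_2$.
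\end{proof}

To \emph{switch} a selected vertex $t$ is to replace it by the other option $t'$ of its step. Neither option is adjacent to a later $m_h$. So the result is again a longest run, with the same set $X$ and the same active steps, and Lemma~\ref{low} still holds. A selected vertex is \emph{movable} in a subgraph $K$ of $R$ if it lies in a triangle of $K$.

\begin{lem}\label{critical}
Let $K$ be a $4$-critical subgraph of $R$.
\begin{enumerate}[(a)]
\item $K$ is induced, and at most one edge of $R$ leaves $K$. Distinct $4$-critical subgraphs of $R$ are disjoint.
\item $K$ has at least two movable vertices, and at least three if an edge leaves $K$.
\item If $t$ is selected and an unselected vertex of $K$ is adjacent to $t'$, then that vertex is adjacent to $t$.
\item If $t$ is movable in $K$, then some neighbor of $t$ in $K$ is not adjacent to $t'$.
\end{enumerate}
\end{lem}

\begin{proof}
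(a) Let $K$ have $h$ vertices of degree $4$ and $l$ of degree $3$. The former are all selected; let $h'$ of the latter be selected. By \eqref{crit}, we have $l\le2h+4$ and $4h+3h'\le2h+l-1$, so $h'\le1$. Only a selected $3$-vertex of $K$ can be on an edge of $R$ outside $K$. This proves the first statement, and the second follows by edge-connectivity.

(b) A selected vertex $t$ of $K$ with degree $4$ in $R$ is full and has a line $\{t,a,b\}$ contained in $R$. One of $a,b$ is in $K$, and then both are by Lemma~\ref{low}. So $t$ is movable. This proves (b) when $h\ge2$.

Brooks' Theorem gives $h\ge1$, so let $h=1$. Then $l\in\{4,6\}$. If $l=4$, then $K$ is a wheel with four spokes, which is $3$-colorable. If $l=6$, the $3$-vertices induce a connected graph with six vertices, seven edges, and minimum degree $2$. By Gallai's theorem it consists of two triangles joined by an edge, so $K$ is a Moser spindle. Since (C3) does not occur, some vertex of $K$ is not full. This vertex is selected and has degree $3$ in $R$. It is a second movable vertex, and $h'\le1$ shows that no edge leaves $K$.

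(c) Otherwise switching $t$ would violate Lemma~\ref{low}.

(d) Suppose that $t'$ is adjacent to all neighbors of $t$ in $K$. For a step of kind (S1), $t$ and $t'$ are adjacent, and we obtain a $K_4$. So let the step be $i$, following step $j$. By Lemma~\ref{children}(a), we may name its options $x,y$ so that $\{t_j,x,m_i\}$ is a line. Switching $t$ replaces $K$ by an isomorphic subgraph with the same property, so we may assume that $t=y$.

Since $t_j\notin X_1$, the vertex $t_j$ is full, with exactly three neighbors outside $P$. Let $\{t_j,y,r\}$ be its line through $y$. The neighbors of $y$ in $P$ are $m_i$ and a vertex not adjacent to $t_j$, so $r\notin P$. Thus one of $t_j,r$ lies in $K$, and then both do by Lemma~\ref{low}. Hence $r$ is adjacent to $x$. Since $m_i$ is adjacent to $y$, this is (C2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unav}]
Choose options for the active steps so that $R$ has as few $4$-critical subgraphs as possible, and suppose that it has at least one. Switching a selected vertex $t$ of a $4$-critical subgraph destroys that subgraph. By minimality and Lemma~\ref{critical}(a), the switch creates exactly one new $4$-critical subgraph, which contains $t'$. We show that such switches can continue forever without using any step twice, which is absurd.

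Call $D\subseteq V(R)$ \emph{sealed} if the following hold:
\begin{itemize}
\item $R[D]$ is $3$-colorable, and at most two edges of $R$ leave $D$;
\item if the unselected option of an active step has a neighbor in $D$, then that step has already been switched or has its selected vertex in $D$.
\end{itemize}
No $4$-critical subgraph meets a sealed set. A sealed set stays sealed when we switch a vertex outside it whose step has not been switched before.

We maintain a $4$-critical subgraph $K$ such that the selected vertices of all switched steps lie in sealed sets, except for at most one vertex $x\in V(K)$. Initially no step has been switched. Choose a movable vertex $t\ne x$ of $K$, switch it, and let $K'$ be the new $4$-critical subgraph.

Suppose that $K'$ is disjoint from $K-t$. Then $t'$ has at most one neighbor in $K-t$, and $V(K)-t$ is sealed by Lemma~\ref{critical}(a) and (c). We continue with $K'$ and $t'$.

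Suppose instead that $K'$ meets $K-t$. By Lemma~\ref{critical}(c) and (d), the set $V(K)-t+t'$ induces a graph isomorphic to a proper subgraph of $K$. So $K'$ has a vertex outside this set. As $K'-t'$ is connected, it contains the unique edge that left $K$. Some former neighbor of $t$ in $K$ now has degree $2$ and is not in $K'$. As $K-t$ is connected, it contains the unique edge leaving $K'$. Therefore no edge of $R$ leaves $Y=(V(K)-t)\cup V(K')$, and $K'$ is the only $4$-critical subgraph of $R[Y]$.

By Lemma~\ref{critical}(b), $K'$ has a movable vertex $z\notin\{x,t'\}$. Switch it, and let $K''$ be the new $4$-critical subgraph. Lemma~\ref{critical}(c), applied to $K$ and to $K'$, shows that every neighbor of $z'$ in $Y-z$ is a neighbor of $z$. By (d), $z'$ misses a neighbor of $z$ in $K'$. Hence $Y-z+z'$ induces a $3$-colorable graph. All edges leaving $Y-z$ go to $z'$, and $K''$ is $2$-connected, so $K''$ is disjoint from $Y-z$. As before, $Y-z$ is sealed, and we continue with $K''$ and $z'$.

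This contradiction shows that $R$ is $3$-colorable for some choice of options. Three colors on $H-P$ and two on $H[P]$ give a proper $5$-coloring of $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $G$ be a minimal counterexample, and let $H$ be the graph defined in Section~\ref{sec:red}. By Lemmas~\ref{C12} and~\ref{C3}, it contains none of (C1), (C2), and (C3). Theorem~\ref{unav} gives $\chi(H)\le5$, a contradiction.
\end{proof}

\section{Future work}\label{sec:future}

Theorem~\ref{unav} applies to the neighborhoods of any subcubic graph, so triangles obstruct only the reducibility arguments. When triangles are allowed, a Moser spindle can arise from a vertex adjacent to two disjoint triangles. This subgraph need not separate the graph, so there are no two sides whose colors can be permuted, and we have not been able to reduce it. It appears to be the main obstacle to proving Conjecture~\ref{conj} in full.

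We do not know whether the bound in Corollary~\ref{exact} is sharp; $\theta(3,3,3)$ shows that four colors may be needed~\cite{F}. It would also be interesting to remove (C2) and (C3) from Theorem~\ref{unav}. Reed's conjecture~\cite{Reed} predicts that this is possible, since it implies that every $K_4$-free graph with maximum degree $6$ is $5$-colorable.

\end{document}
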